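# Green functions of unimodal Lévy processes: an exact condition on the process and a sharp condition on the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Mimica proved two-sided Green function estimates in bounded $C^{1,1}$ sets for transient subordinate Brownian motions satisfying five hypotheses. We formulate their estimate for all isotropic unimodal Lévy processes in all dimensions. We prove that the upper bound always holds, and we give a necessary and sufficient condition for the lower bound. We replace $C^{1,1}$ regularity by a Dini-type flatness condition adapted to the process, and show that it is sharp. For geometric stable processes it admits boundaries of infinite length. We also prove a conjecture of Bogdan, Grzywny and Ryznar on the mean exit time from a ball.

## 1. Introduction

### 1.1. Known results

Let $D\subset\mathbb R^d$ be a bounded open set, $\delta(x)=\operatorname{dist}(x,D^c)$ and $r=|x-y|$. For $D$ of class $C^{1,1}$ and a subordinate Brownian motion with exponent $\phi(|\xi|^2)$, Kim and Mimica [KM1, Theorem 1.2] proved
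$$
G_D(x,y)\asymp\Big(1\wedge\frac{\phi(r^{-2})}{\sqrt{\phi(\delta(x)^{-2})\phi(\delta(y)^{-2})}}\Big)\frac{\phi'(r^{-2})}{r^{d+2}\phi(r^{-2})^2}.\tag{1.1}
$$
They assume transience, that $\phi$ is a complete Bernstein function with infinite Lévy measure, and that
$$\phi'(\lambda t)/\phi'(\lambda)\le Ct^{-\gamma}\qquad(t\ge1,\ \lambda\ge\lambda_0)\tag{A-3}$$
for some $\gamma>0$. They also need two further scaling conditions, (A-4) and (A-5). The best later results that I know are the following.

* Cho, Kang and Kim [CKK] treat pure-jump unimodal processes in $C^{1,1}$ sets. They require a Lévy density $\nu(r)\asymp r^{-d}\ell(1/r)$ with the scaling indices of $\ell$ in $(-d,2)$, monotonicity of $-\nu'(r)/r$, and some further conditions. Grzywny and Kwaśnicki [GK] treat half-spaces for $d\ge3$ under a global scaling condition on $\nu$.
* Subordinate Brownian motions with positive lower scaling index are treated in $C^{1,1}$ sets, under additional hypotheses, in [CKS1], in [KM2] (order up to 2) and in [CKS2] (Gaussian component).
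* In rougher sets, Kim and Weidner [KW] treat stable-like operators in $C^{1,\alpha}$ sets, and Wang [W] treats subordinate diffusions with a diffusive part in such sets. Cho and Song [CS] treat stable processes in $C^{1,\mathrm{Dini}}$ sets and announce that this class is optimal for them. Grube and Ros-Oton [GR] prove boundary regularity for general operators of order $2s$ when the modulus $\omega$ of the normal satisfies $\int_0^1\omega(t)^s\,dt/t<\infty$.
* Bogdan, Grzywny and Ryznar [BGR] estimate mean exit times of unimodal processes from $C^{1,1}$ sets, under a Harnack-type condition on the derivative of the renewal function.

### 1.2. New results

Unless stated otherwise, $X$ is an isotropic unimodal Lévy process in $\mathbb R^d$, $d\ge1$, that is not compound Poisson. Thus its exponent is
$$\Psi(\xi)=\sigma^2|\xi|^2+\int(1-\cos\xi\cdot y)\,\nu(|y|)\,dy,$$
where $\nu$ is nonincreasing, and $\sigma>0$ or $\int\nu(|y|)dy=\infty$. Put
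$$
K(r)=\frac1{r^2}\Big(\sigma^2d+\int_{|y|<r}|y|^2\nu(|y|)dy\Big),\qquad h(r)=K(r)+\int_{|y|\ge r}\nu(|y|)dy,
$$
$$
k(r)=r^{-d}K(r),\qquad \theta=K/h\in(0,1],\qquad V=h^{-1/2}.
$$
For $x\ne y$ in $D$ let $r=|x-y|$ and $\rho=r\vee\delta(x)\vee\delta(y)$, and define
$$
g_D(x,y)=\frac{V(\delta(x))V(\delta(y))}{V(\rho)^2}\left(\frac{K(r)}{r^dh(r)^2}+4\int_r^\rho\frac{K(s)^2}{s^{d+1}h(s)^3}\,ds\right).
$$
For $d\ge3$ the integral can be omitted (Lemma 2.1). Under the hypotheses of [KM1], $g_D$ is comparable to the right side of (1.1) (Section 9).

Let $\omega:(0,\infty)\to[0,\infty)$ be nondecreasing. Call $D$ **$\omega$-flat** if for all $z\in\partial D$ and $s>0$ there is a unit vector $n=n(z,s)$ with
$$
\{y\in B(z,s):(y-z)\cdot n>s\omega(s)\}\subset D\cap B(z,s)\subset\{y:(y-z)\cdot n>-s\omega(s)\}.
$$
This is Reifenberg flatness. A $C^{1,1}$ set is $\omega$-flat with $\omega(s)=Cs$. Our two conditions are
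$$
\int_0^1\omega(s)\,\theta(s)\,\frac{ds}s<\infty,\tag{Dini}
$$
$$
\liminf_{r\to0}\Big(\frac{r^d\nu(r)}{K(r)}+\frac{K(r)}{h(r)}\Big)>0.\tag{N}
$$
Since $\theta\le1$, every bounded $C^{1,\mathrm{Dini}}$ set satisfies (Dini) for every $X$.

**Theorem 1.** *Let $D$ be a nonempty bounded $\omega$-flat open set, and assume (Dini).*

*(a) With no further assumption on $X$, we have $\mathbb E_x\tau_D\asymp V(\delta(x))$ and $G_D\le Cg_D$.*

*(b) Suppose that $D$ is connected or $\nu(\operatorname{diam}D)>0$. Then $G_D\asymp g_D$ if and only if (N) holds.*

**Theorem 2.** *Let $d\ge2$. Let $\omega$ be concave with $\omega(0+)=0$, and suppose that (Dini) fails. Then $G_D\asymp g_D$ fails for some bounded $C^1$ domain whose normal has modulus of continuity $O(\omega)$.*

**Corollary 3.** *Let $d\ge3$ and $\Psi(\xi)=\phi(|\xi|^2)$. Suppose that $\phi$ is an unbounded Bernstein function whose Lévy measure has a nonincreasing density, for example an unbounded complete Bernstein function. Let $D$ be as in Theorem 1(b). Then the upper bound in (1.1) holds. The lower bound holds if and only if, for some $C,\gamma>0$,*
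$$
\frac{(\phi'/\phi^2)(\lambda t)}{(\phi'/\phi^2)(\lambda)}\le Ct^{-\gamma}\qquad(\lambda,t\ge1).\tag{1.2}
$$

The next statement was conjectured in the introduction of [BGR].

**Theorem 4.** *For every isotropic Lévy process that is not compound Poisson, unimodal or not,*
$$\mathbb E_x\tau_{B(0,R)}\ge c(d)\,V(R)\,V(R-|x|)\qquad(|x|<R).$$

Here $h$ and $V$ are defined as above, with the Lévy measure in place of $\nu(|y|)dy$.

Section 9 shows that the earlier scaling hypotheses imply (N), and gives processes and domains not covered before. When (N) fails, we do not determine the true order of $G_D$. We do not treat the anisotropic or variable-coefficient operators in [KW, W, CS, GR].

We use neither barriers nor Harnack inequalities. We compare $D$ with a half-space at each dyadic scale. This idea goes back to Ladyzhenskaya and Ural'tseva, and appears in [LXZ] for Reifenberg domains and in [GR] for nonlocal operators. The new point is to measure the error in $L^1$, where monotonicity of the half-space solution suffices. The supremum estimate of [GK] then supplies the weight $\theta$.

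## 2. Preliminaries

The constants in $\lesssim$ and $\approx$ depend **only on $d$**. The constants $c,C$ and those in $\asymp$ may also depend on $X$ and $D$. We write $B_r=B(0,r)$.

The functions $k$ and $h$ are nonincreasing, while $r^2K(r)$ and $r^2h(r)$ are nondecreasing. Hence each of $K,k,h,\theta,V$ changes by a factor $\approx1$ when its argument changes by a factor in $[1,2]$. We use this without comment. The definitions also give $h(0+)=\infty$, $h(\infty)=0$, and
$$
\nu\lesssim k,\qquad h'(r)=-\frac{2K(r)}r,\qquad \frac{V'(r)}{V(r)}=\frac{\theta(r)}r,
$$
$$
K(Mr)\le M^{-2}K(r)+\nu(r)|B_{Mr}|\qquad(M\ge1).\tag{2.1}
$$
In particular $\int_0^1\theta(s)\,ds/s=\infty$, so (Dini) implies $\omega(0+)=0$.

### 2.1. Results used

For open $U$ put $\tau_U=\inf\{t\ge0:X_t\notin U\}$ and $T_U(x)=\mathbb E_x\tau_U$.

* **(F1)** $T_{B_r}(0)\approx\|T_{B_r}\|_\infty\approx V(r)^2$. This is Pruitt's estimate; see [BGR, §1].
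* **(F2)** If $x\in B(z,r/2)$, then $\mathbb P_x(|X_{\tau_U}-z|\ge r)\lesssim h(r)T_U(x)$. Also $\mathbb P_0(|X_t|\ge r)\lesssim th(r)$. See [BGR, Lemma 2.1 and the remark after it].
* **(F3)** If $H=\{y:y\cdot n>0\}$ with $|n|=1$, and $x\in H$, then $\mathbb P_x(\tau_H\ge t)\approx1\wedge(V(x\cdot n)/\sqrt t)$. See [BGR, Propositions 2.4 and 2.6].
* **(F4)** $\Psi(\xi)\approx h(1/|\xi|)$. See [GK, §2.1].
* **(F5)** If $f\ge0$ and $f(v)=\mathbb E_vf(X_{\tau_{B(x,r)}})$ for $v\in B(x,r)$, then $f(x)\lesssim k(r)V(r)^2\|f\|_1$. See [GK, Theorem 1.5].

Facts (F1)–(F3) do not require unimodality.

We also use standard potential theory of symmetric processes [BG, Chapter VI; GK, §2.1].

The $q$-resolvent has a $q$-excessive, radially nonincreasing density $\mathcal U_q$. The Green functions $G_U^q$ and $G_U=G_U^0$ are symmetric and are set to zero off $U\times U$. Hunt's formula reads
$$\mathcal U_q(x-y)=G^q_U(x,y)+\mathbb E_x[e^{-q\tau_U}\mathcal U_q(X_{\tau_U}-y)]\qquad(x,y\in U).$$
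The function $G_U(\cdot,y)$ is excessive for the killed process. For open $W\subset U$ and $y\notin\partial W$,
$$G_U(x,y)=G_W(x,y)+\mathbb E_xG_U(X_{\tau_W},y).$$
If $x\in W$ and $f=0$ on $\overline W$, the Ikeda–Watanabe formula gives
$$\mathbb E_x[e^{-q\tau_W}f(X_{\tau_W})]=\iint G_W^q(x,v)\,\nu(|y-v|)f(y)\,dy\,dv.$$

We record some consequences. The strong Markov property and (F2) give
$$
T_U(x)\lesssim\big(1+h(r)\|T_U\|_\infty\big)\,T_{U\cap B(x,r)}(x).\tag{2.2}
$$
Apply the Ikeda–Watanabe formula with $r=|x-y|$, $W=U\cap B(x,r/2)$ and $f=G_{U\cap B(y,r/2)}(\cdot,y)$. This gives
$$
G_U(x,y)\ge\nu(2r\wedge\operatorname{diam}U)\;T_{U\cap B(x,r/2)}(x)\;T_{U\cap B(y,r/2)}(y).\tag{2.3}
$$
If $U$ lies in a slab of width $s$, then (F3) gives $\sup_x\mathbb P_x(\tau_U\ge t)\le1/2$ for some $t\approx V(s)^2$. By the Markov property,
$$
\|T_U\|_\infty\lesssim V(s)^2.\tag{2.4}
$$
Finally, let $\mathbf e_q$ be an independent exponential time of rate $q$. Put $\psi_q(a)=\mathbb P_{an}(\tau_H>\mathbf e_q)$, with $H$ as in (F3). This function is nondecreasing, vanishes for $a\le0$, and tends to 1 at infinity. By (F3),
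$$
\psi_q(a)\approx1\wedge\sqrt q\,V(a)\qquad(a>0).\tag{2.5}
$$

### 2.2. The function $g_D$

Given $x,y\in D$, write $b(s)=V(\delta(x)\wedge s)\,V(\delta(y)\wedge s)$.

**Lemma 2.1.** *Let $D$ be any bounded open set.*

*(i) For all $r>0$, $\int_r^\infty\theta(s)^2s^{-d-1}ds\lesssim k(r)V(r)^2$.*

*(ii) We have $g_D(x,y)\ge V(\delta(x))V(\delta(y))\,k(\rho)V(\rho)^2$. For every $\rho'\in[\rho,\infty]$,*
$$g_D(x,y)\approx b(r)k(r)V(r)^2+\int_r^{\rho'}b(s)\theta(s)^2s^{-d-1}ds.$$

*(iii) Suppose that $h(s)/h(t)\le C(t/s)^\alpha$ for $s\le t\le1$ and some $\alpha<d$, as always holds when $d\ge3$. Then*
$$g_D(x,y)\asymp\Big(1\wedge\frac{V(\delta(x))V(\delta(y))}{V(r)^2}\Big)k(r)V(r)^4.$$

*Proof.* (i) Choose $R$ with $h(R)=h(r)/2$. Then
$$h(r)/2=2\int_r^Rk(s)s^{d-1}ds\lesssim k(r)R^d,$$
so $R^{-d}\lesssim k(r)V(r)^2$. This bounds the integral over $[R,\infty)$. On $[r,R]$ we have $\theta(s)s^{-d}=k(s)V(s)^2\le2k(r)V(r)^2$, and $\int_r^R\theta(s)\,ds/s=\frac12\log2$.

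(ii) Write $g_D=\beta\Gamma$, where $\beta=V(\delta(x))V(\delta(y))/V(\rho)^2$ and
$$
\Gamma=k(r)V(r)^4+4\int_r^\rho V(s)^2\theta(s)^2s^{-d-1}ds=\int_0^\rho k(r\vee s)\,d(V^4)(s)\ge k(\rho)V(\rho)^4.
$$
This proves the first claim. Either $\rho\le2r$, or both $\delta(x)$ and $\delta(y)$ lie in $[\rho/2,\rho]$. In each case $b(s)\approx\beta V(s)^2$ on $[r,\rho]$, which proves the second claim for $\rho'=\rho$. By (i) and the first claim, the integral over $[\rho,\infty)$ is $\lesssim g_D$.

(iii) The same two cases give $\beta\approx1\wedge\big(V(\delta(x))V(\delta(y))/V(r)^2\big)$. With $R$ as in (i), the part of $\Gamma$ from $s\le R$ is at most $4k(r)V(r)^4$. Since $\alpha<d$, the rest is at most $CV(R)^2R^{-d}\le Ck(r)V(r)^4$. ∎

## 3. An $L^1$ estimate up to the boundary

**Lemma 3.1.** *Let $U\subset B(z,s)$ be open. Suppose that $u\ge0$ vanishes on $B(z,s)\setminus U$, and that $u(y)\le\mathbb E_yu(X_{\tau_W})$ for all open $W\subset U$ and $y\in W$. Then*
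$$u(x)\lesssim k(s)\,T_U(x)\,\|u\|_1\qquad(x\in B(z,s/4)).$$

*Proof.* Let $B\subset B(z,s)$ be a ball. Taking $W=U\cap B$ and using $u=0$ on $B\setminus U$, we get
$$u(y)\le\mathbb E_yu(X_{\tau_B})\qquad(y\in B).\tag{3.1}$$

Fix $y\in B(z,3s/4)$ and $t=s/8$. For $a\in B(y,t/2)$ put $f_a(v)=\mathbb E_vu(X_{\tau_{B(a,t)}})$. Use (3.1), and then (F5) in $B(y,t/2)$, truncating $u$ first if necessary. This gives
$$
u(y)\le f_a(y)\lesssim k(s)V(s)^2\Big(\|u\|_1+\int_{B_t}\mathbb E_vu(a+X_{\tau_{B_t}})\,dv\Big).
$$
The integral of the last term over all $a\in\mathbb R^d$ equals $|B_t|\|u\|_1$. Averaging over $a\in B(y,t/2)$ therefore gives
$$\sup_{B(z,3s/4)}u\lesssim k(s)V(s)^2\|u\|_1.$$

Now take $W=U\cap B(z,s/2)$, and split according to whether $X_{\tau_W}\in B(z,3s/4)$, as in the usual proofs of boundary Harnack inequalities. By (F2) and the Ikeda–Watanabe formula,
$$
u(x)\lesssim T_W(x)\Big(h(s)\sup_{B(z,3s/4)}u+\nu(s/4)\|u\|_1\Big)\lesssim k(s)T_U(x)\|u\|_1.\qquad∎
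$$

## 4. Exit times

**Proposition 4.1.** *There is $\varepsilon_0=\varepsilon_0(d)>0$ with the following property. If $D$ is $\omega$-flat and*
$$\omega(r_0)+\int_0^{2r_0}\omega(s)\theta(s)\frac{ds}s\le\varepsilon_0,$$
*then*
$$T_{D\cap B(x,r)}(x)\approx V(\delta(x)\wedge r)\,V(r)\qquad(x\in D,\ 0<r\le r_0/2).$$

*Proof.* We take $\varepsilon_0\le1/32$. Put $\delta=\delta(x)$, and place the origin at a boundary point nearest to $x$. Write $D_s=D\cap B_s$, $\tau_s=\tau_{D_s}$ and $n_s=n(0,s)$. It suffices to prove
$$
Q(r):=\frac{T_{D_r}(x)}{V(\delta)V(r)}\approx1\qquad(4\delta<r\le r_0).\tag{4.1}
$$
Indeed, (F1) gives the proposition when $\delta\ge r/8$. When $\delta<r/8$, use (4.1) and $D_{r/2}\subset D\cap B(x,r)\subset D_{2r}$.

Fix $r\in(4\delta,r_0]$, and put $q=h(r)$ and $\psi=\psi_q$. Let $s_j=2^{-j}r$, and choose $J\ge0$ with $4\delta<s_J\le8\delta$.

**Step 1: interpolating between $D$ and a half-space.** Define a lifetime $\zeta_s$ as follows. If $X_{\tau_s}\in B_s$, let $\zeta_s=\tau_s$. Otherwise let $\zeta_s=\inf\{t\ge\tau_s:X_t\cdot n_s\le0\}$. Put $u_s(y)=\mathbb P_y(\zeta_s>\mathbf e_q)$.

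Then $u_s=0$ on $B_s\setminus D$, and $u_s(y)=\psi(y\cdot n_s)$ off $B_s$. By flatness, $\zeta_s$ lies between the exit times from the two half-spaces $\{y\cdot n_s>\pm s\omega(s)\}$. Hence
$$
\psi(y\cdot n_s-s\omega(s))\le u_s(y)\le\psi(y\cdot n_s+s\omega(s))\qquad(y\in\mathbb R^d).\tag{4.2}
$$

At the largest scale, (F2) gives
$$u_r(x)\le qT_{D_r}(x)+\mathbb P_x(|X_{\tau_r}|\ge r)\lesssim qT_{D_r}(x).$$
Conversely, splitting $\tau_r$ at $\mathbf e_q$ and using (F1),
$$T_{D_r}(x)\le\big(q^{-1}+\|T_{D_r}\|_\infty\big)\mathbb P_x(\tau_r>\mathbf e_q)\lesssim q^{-1}u_r(x).$$

At the smallest scale $s=s_J$ we have $s\omega(s)\le\delta/4$. The inclusion $B(x,\delta)\subset D_s$ gives $\delta-s\omega(s)\le x\cdot n_s\le\delta$. So (4.2) yields $\psi(\delta/2)\le u_s(x)\le\psi(2\delta)$. Using (2.5), we have shown
$$
\frac{V(r)}{V(\delta)}u_r(x)\approx Q(r),\qquad\frac{V(r)}{V(\delta)}u_{s_J}(x)\approx1.\tag{4.3}
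$$

**Step 2: consecutive scales.** Let $s=s_j$ with $1\le j\le J$, and let $w=u_{2s}-u_s$. Put $\theta^*(s)=\sum_{i\ge0}2^{-i}\theta(2^is)$. We claim that
$$
|w(x)|\lesssim\frac{T_{D_s}(x)}{V(r)V(s)}\,\omega(2s)\,\theta^*(s).\tag{4.4}
$$
The function $w$ vanishes on $B_s\setminus D$. By the strong Markov property, $w(y)=\mathbb E_y[e^{-q\tau_s}w(X_{\tau_s})]$.

We have $|n_s-n_{2s}|\le8\omega(2s)$. Otherwise the point $y=\frac s2(n_s-n_{2s})/|n_s-n_{2s}|$ would satisfy $y\cdot n_s=-y\cdot n_{2s}>2s\omega(2s)$, and would lie both in $D$ and outside $D$. In particular $n_s=n_{2s}$ if $d=1$.

Put $a=18s\omega(2s)\le s$. By (4.2),
$$
|w(y)|\le\psi(y\cdot n_s+a)-\psi(y\cdot n_s-a)\qquad(y\in B_{2s}).\tag{4.5}
$$
Since $\psi$ is monotone, $\int_{-2s}^{2s}(\psi(t+a)-\psi(t-a))dt\le2a\psi(3s)$. Therefore
$$
k(s)\|w\|_{L^1(B_{2s})}\lesssim K(s)\,\omega(2s)\frac{V(s)}{V(r)}=\frac{\omega(2s)\theta(s)}{V(r)V(s)}.\tag{4.6}
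$$

Off $B_{2s}$ we have $w(y)=\psi(y\cdot n_{2s})-\psi(y\cdot n_s)$. So $w$ has mean zero on each sphere $|y|=t\ge2s$. The mean of $|w|$ on this sphere is $\lesssim\omega(2s)\psi(t)$. Indeed, corresponding superlevel sets of the two terms are congruent caps, and their symmetric difference has normalized measure $\lesssim|n_s-n_{2s}|$.

For $v\in B_s$ put $F(v)=\int_{|y|\ge2s}w(y)\nu(|y-v|)dy$. By the mean zero property we may subtract $\nu(|y|+s)$ from the kernel. Hence
$$
|F(v)|\lesssim\omega(2s)\int_{2s}^\infty\psi(t)\,t^{d-1}\big(\nu(t-s)-\nu(t+s)\big)dt.
$$
For $L=2^is$ with $i\ge1$,
$$\int_L^{2L}\big(\nu(t-s)-\nu(t+s)\big)dt\le2s\,\nu(L/2)\lesssim s\,k(L).$$
So $[L,2L]$ contributes $\lesssim2^{-i}K(L)V(L)/V(r)\le2^{-i}\theta(L)/(V(r)V(s))$ to the preceding integral. Thus
$$
\sup_{B_s}|F|\lesssim\frac{\omega(2s)\theta^*(s)}{V(r)V(s)}.\tag{4.7}
$$

Let $w_0(y)=\mathbb E_y[e^{-q\tau_s}(w\mathbf 1_{B_{2s}})(X_{\tau_s})]$. Off $D_s$ this equals $w\mathbf 1_{B_{2s}}$. On $D_s$, the Ikeda–Watanabe formula gives $|w-w_0|\le T_{D_s}\sup_{B_s}|F|$. Hence
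$$\|w_0\|_1\lesssim\|w\|_{L^1(B_{2s})}+s^dV(s)^2\sup_{B_s}|F|.$$
Lemma 3.1 applies to $|w_0|$, and $k(s)s^dV(s)^2=\theta(s)\le1$. Therefore
$$|w(x)|\lesssim T_{D_s}(x)\Big(k(s)\|w\|_{L^1(B_{2s})}+\sup_{B_s}|F|\Big).$$
Now (4.6) and (4.7) give (4.4).

**Step 3: absorption.** Summing (4.4) and using (4.3), we find $C_0=C_0(d)$ such that
$$
C_0^{-1}-C_0\Sigma\le Q(r)\le C_0+C_0\Sigma,\qquad\Sigma=\sum_{j=1}^JQ(s_j)\,\omega(2s_j)\,\theta^*(s_j).
$$
Separate the terms $i<j$ and $i\ge j$ in $\theta^*(s_j)$. Since $\omega$ is nondecreasing and $\theta\le1$,
$$
\sum_{j\ge1}\omega(2s_j)\theta^*(s_j)\le2\sum_{l\ge1}\omega(2s_l)\theta(s_l)+2\omega(r)\lesssim\varepsilon_0.
$$
The number $Q^*=\sup_{4\delta<s\le r_0}Q(s)$ is finite by (F1). We have shown that $\Sigma\lesssim\varepsilon_0Q^*$ for every $r\in(4\delta,r_0]$. For small $\varepsilon_0(d)$ we obtain first $Q^*\le2C_0$, and then $Q(r)\ge1/(2C_0)$. This proves (4.1). ∎

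Under the hypotheses of Theorem 1, a suitable $r_0$ exists. Proposition 4.1 and (2.2) give $T_D(x)\asymp V(\delta(x))$, which is the first claim of Theorem 1(a). It follows that
$$
T_{D\cap B(x,s)}(x)\le C\,V(\delta(x)\wedge s)V(s)\qquad\text{for all }s>0.\tag{4.8}
$$

**Proof of Theorem 4.** The case $d=1$ is known [BGR, §2.2], so let $d\ge2$. A ball $D$ of radius $R$ is $\omega$-flat with $\omega(s)=s/R$ and $n_s$ independent of $s$. Step 1 above does not use unimodality. We replace Step 2.

Now $w=0$ off $B_{2s}$. By (4.5),
$$|w(y)|\le\int_0^{\psi(3s)}\mathbf 1\{\psi(y\cdot n_s-a)\le\lambda<\psi(y\cdot n_s+a)\}\,d\lambda.$$
For each $\lambda$, the indicated set lies in a slab of width $2a$. Such a slab has normalized measure $\lesssim\sqrt{a/s}$ on any sphere of radius at least $s/8$. So the supremum $m$ of the means of $|w|$ over these spheres satisfies $m\lesssim\sqrt{\omega(2s)}\,V(s)/V(r)$.

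The exit distribution from the centre of a ball is rotation invariant. Thus (3.1), applied to $|w|$, gives $|w|\le m$ on $B_{3s/4}$. The Lévy measure is also rotation invariant, and a jump from $B_{s/2}$ to $B_{3s/4}^c$ has length at least $s/4$. The last step of the proof of Lemma 3.1 therefore gives $|w(x)|\lesssim T_{D_s}(x)h(s)m$.

This is (4.4) with $\sqrt{\omega(2s)}$ in place of $\omega(2s)\theta^*(s)$. Since $\sum_j\sqrt{\omega(2s_j)}\lesssim\sqrt{r_0/R}$, Step 3 works with $r_0=c(d)R$. Hence
$$T_D(x)\ge T_{D\cap B(x,r_0/2)}(x)\gtrsim V(\delta(x))V(R).\qquad∎$$

## 5. The upper bound

Fix $x\ne y$ in $D$, and put $r=|x-y|$ and $U_s=D\cap B(x,s)$. For $s\ge r$ we have $U_s\subset D\cap B(y,2s)$. So (4.8) gives $T_{U_s}(x)T_{U_s}(y)\le Cb(s)V(s)^2$.

Lemma 3.1, applied to $G_{U_{8r}}(\cdot,y)$ on $U_{r/2}$, gives
$$
G_{U_{8r}}(x,y)\lesssim k(r)\,T_{U_{8r}}(x)\,T_{U_{8r}}(y)\le Cb(r)k(r)V(r)^2.\tag{5.1}
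$$

For $s\ge8r$ put
$$u(v)=\mathbb E_vG_{U_{2s}}(X_{\tau_{U_s}},y),\qquad\tilde u(v)=\mathbb E_vT_{U_{2s}}(X_{\tau_{U_s}})=T_{U_{2s}}(v)-T_{U_s}(v).$$
Then $G_{U_{2s}}(\cdot,y)=G_{U_s}(\cdot,y)+u$. By symmetry, $\|u\|_1=\tilde u(y)$. By (F1), $\|\tilde u\|_1\lesssim s^dV(s)^2$. Both functions satisfy the hypotheses of Lemma 3.1 on $U_s$, and $y\in B(x,s/4)$. Applying that lemma twice,
$$
u(x)\lesssim k(s)^2s^dV(s)^2\,T_{U_s}(x)T_{U_s}(y)\le Cb(s)\theta(s)^2s^{-d}.
$$
Since $U_s=D$ for large $s$, summing over dyadic scales gives
$$
G_D(x,y)\le G_{U_S}(x,y)+C\int_S^\infty b(s)\theta(s)^2s^{-d-1}ds\qquad(S\ge8r).\tag{5.2}
$$
By (5.1), (5.2) and Lemma 2.1(ii), $G_D\le Cg_D$. This completes the proof of Theorem 1(a). ∎

## 6. The lower bound under (N)

Choose $\varepsilon>0$ such that $\nu/k+\theta\ge2\varepsilon$ near zero. Let $\eta>0$ be a small constant depending only on $d$; the requirements on it appear below. Put $A=6\vee(\eta^{-1}\sqrt{2/\varepsilon})$.

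The next lemma says that at each small scale either single jumps are efficient, or the process scales like Brownian motion.

**Lemma 6.1.** *There is $c>0$ such that, at each sufficiently small scale $\ell$, at least one of the following holds:*

* **(J)** $\nu(\ell)\ge ck(\ell)$;
* **(B)** $V(s)\le\eta V(As)$ *for all* $s\in[\ell,A^2\ell]$.

*Proof.* Let $M=A^3$. If $\nu(M\ell)\ge\varepsilon k(M\ell)$, or if $\nu(\ell)|B_{M\ell}|\ge M^{-2}K(\ell)$, then (J) holds. Otherwise (2.1) gives
$$\varepsilon h(M\ell)\le K(M\ell)\le2M^{-2}h(\ell).$$
Then the nondecreasing function $s^2h(s)$ grows by a factor at most $2/\varepsilon$ on $[\ell,M\ell]$. This implies (B). ∎

**Lemma 6.2.** *Suppose that (B) holds at scale $\ell$. Let $N\in\mathbb N$ and $|v-v'|\le N\ell$. If the segment $[v,v']$ is at distance at least $5A\ell$ from $U^c$, then $G_U(v,v')\ge c_NV(\ell)^2\ell^{-d}$.*

*Proof.* Let $q=\eta h(\ell)$. By (F2) and (B),
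$$\mathbb P_0(|X_{\mathbf e_q}|\ge A\ell)\lesssim h(A\ell)/q\le\eta.$$
By (F4), $\Psi(\xi)\gtrsim\ell^2|\xi|^2h(\ell)$ for $|\xi|\le1/\ell$. Esseen's concentration inequality, applied to the first coordinate, gives
$$
\mathbb P_0(|X_{\mathbf e_q}|\le\ell)\lesssim\ell\int_0^{1/\ell}\frac{q\,dt}{q+\Psi(te_1)}\lesssim\int_0^1\frac{\eta\,dt}{\eta+t^2}\lesssim\sqrt\eta.
$$
Take $\eta$ so small that both probabilities are at most $1/4$. The density $q\,\mathcal U_q$ of $X_{\mathbf e_q}$ is radially nonincreasing, so
$$q\,\mathcal U_q(\ell)\ge\frac1{2|B_{A\ell}|},\qquad q\,\mathcal U_q(4A\ell)\le\frac1{4|B_{A\ell}|}.$$
By Hunt's formula, $qG_U^q(p,p')\ge c\ell^{-d}$ whenever $|p-p'|\le\ell$ and $B(p',4A\ell)\subset U$.

The resolvent identity gives $G_U\ge q^{2N-1}(G_U^q)^{2N}$, where the power denotes composition of kernels. Restrict the $2N-1$ intermediate variables to balls of radius $\ell/4$ about equally spaced points of $[v,v']$. This gives $G_U(v,v')\ge c_Nq^{-1}\ell^{-d}$. ∎

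Consequently, if $t=|v-v'|>0$ is small and $B(v',12At)\subset U$, then
$$
G_U(v,v')\ge c\,k(t)V(t)^4.\tag{6.1}
$$
To see this, apply Lemma 6.1 at scale $2t$. In case (J), use (2.3) and (F1). In case (B), use Lemma 6.2 and $k(t)V(t)^2\le t^{-d}$.

We now prove $G_D\ge cg_D$. In Steps 1 and 2 we assume that $r=|x-y|\le r_1$, where $r_1=r_1(X,D)$ is small.

**Step 1: $G_D(x,y)\ge c\,b(r)k(r)V(r)^2$.** Apply Lemma 6.1 at scale $\ell=2r$. In case (J), the claim follows from (2.3) and Proposition 4.1.

Assume (B), and put $s=6A\ell\in[\ell,A^2\ell]$. If $\delta(x)\ge s$, use (6.1). Otherwise let $z\in\partial D$ be nearest to $x$, so that $x,y\in B(z,2s)$. Put $n=n(z,4As)$ and
$$E=\{v:|v-z|\le2As,\ (v-z)\cdot n\ge2s\}.$$
For small $r_1$ we have $4A\,\omega(4As)\le1$, so $\delta\ge s$ on the convex compact set $E$. Lemma 6.2 gives
$$\inf_{E\times E}G_D\ge cV(r)^2r^{-d}.$$

For $p\in\{x,y\}$, let $\pi(p)$ be the probability of hitting $E$ before leaving $D$. Put $U=D\cap B(p,As)\subset B(z,2As)$. Then $U\setminus E$ lies in a slab of width $3s$. By (2.2), (2.4), Proposition 4.1 and (B),
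$$
T_{U\setminus E}(p)\lesssim V(\delta(p))V(s)\le\eta\,V(\delta(p))V(As),\qquad T_U(p)\approx V(\delta(p))V(As).
$$
These constants depend only on $d$. So for small $\eta$,
$$
V(\delta(p))V(As)\lesssim T_U(p)-T_{U\setminus E}(p)=\mathbb E_pT_U(X_{\tau_{U\setminus E}})\lesssim V(As)^2\pi(p).
$$
Thus $\pi(p)\ge cV(\delta(p)\wedge r)/V(r)$. Since $G_D$ is excessive in each variable,
$$G_D(x,y)\ge\pi(x)\pi(y)\inf_{E\times E}G_D\ge c\,b(r)r^{-d}\ge c\,b(r)k(r)V(r)^2.$$

**Step 2: the integral term.** If $\rho\le2r$, Step 1 already gives $G_D(x,y)\ge cg_D(x,y)$. So let $\rho>2r$. Then $\delta(x),\delta(y)\ge\rho/2$ and
$$g_D(x,y)\approx k(r)V(r)^4+\int_r^\rho\theta(s)k(s)V(s)^4\frac{ds}s.\tag{6.2}$$

For small $s$ we have
$$\mathbb P_0(|X_{\tau_{B_s}}|<3As)\ge c\,\theta(s).$$
Indeed, apply Lemma 6.1 at scale $3s$. In case (J), the probability is at least $\nu(3s)|B_{2s}\setminus B_s|\,T_{B_s}(0)\ge c\theta(s)$. In case (B), the complementary probability is $\lesssim\eta^2$ by (F1) and (F2), hence at most $1/2$.

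Let $\Lambda=50A^2$, and let $r_2$ be a small constant. Suppose that $2r\le s\le r_2\wedge(\delta(x)/\Lambda)$. If $s\le|v-x|<3As$, then $s/2\le|v-y|\le4As$, and (6.1) applies to $v,y$ in $B(x,\Lambda s)$. Hence
$$
G_{B(x,\Lambda s)}(x,y)-G_{B(x,s)}(x,y)=\mathbb E_xG_{B(x,\Lambda s)}(X_{\tau_{B(x,s)}},y)\ge c\,\theta(s)k(s)V(s)^4.
$$
Sum over the admissible scales $s=2r\Lambda^j$, $j\ge0$, and combine with Step 1. Since $r_2\wedge(\delta(x)/\Lambda)\ge c\rho$, each point of $[r,\rho]$ is within a bounded factor of $r$ or of an admissible scale. By (6.2), $G_D(x,y)\ge cg_D(x,y)$.

**Step 3: $r>r_1$.** Here $g_D(x,y)\asymp V(\delta(x))V(\delta(y))$. If $\nu(\operatorname{diam}D)>0$, the bound follows from (2.3) and Proposition 4.1.

Suppose instead that $D$ is connected. Cover $D$ by finitely many balls $B(x_i,r_1/8)$ with $x_i\in D$. Choose closed balls $E_i\subset D\cap B(x_i,r_1/8)$. By Steps 1 and 2 and Lemma 2.1(ii),
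$$G_D(p,v)\ge cV(\delta(p))\qquad(p\in D\cap B(x_i,r_1/2),\ v\in E_i).$$
This extends to $p=v$ by excessiveness. Starting from such a point $p$, the process hits $E_i$ before leaving $D$ with probability at least
$$\|T_D\|_\infty^{-1}\int_{E_i}G_D(p,v)\,dv\ge cV(\delta(p)).$$
With $m_i=\inf_{E_i}G_D(\cdot,y)$, we get $G_D(p,y)\ge cV(\delta(p))m_i$.

In particular, $m_j\ge cm_i$ whenever the $i$-th and $j$-th covering balls meet. Also $m_i\ge cV(\delta(y))$ if the $i$-th ball contains $y$. By connectedness, $m_i\ge cV(\delta(y))$ for all $i$. Taking $p=x$ finishes the proof. ∎

## 7. Necessity of (N)

Assume that $G_D\ge cg_D$. Let $r$ be small, and put $\kappa=\nu(r)/k(r)+\theta(r)$. We bound $\kappa$ from below.

Fix $z\in\partial D$ and $n=n(z,10r)$. Let $x=z+4rn$ and $y=z+8rn$. By flatness, $\delta(x),\delta(y)\in[2r,8r]$. Hence
$$G_D(x,y)\ge c\,k(r)V(r)^4.\tag{7.1}$$

Let $\Lambda\ge32$ and $U=D\cap B(x,\Lambda r)$. By (5.2), Lemma 2.1(i), (2.1) and $V(\Lambda r)\le\Lambda V(r)$,
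$$
G_D(x,y)-G_U(x,y)\le CV(r)^2k(\Lambda r)V(\Lambda r)^2\le C(\Lambda^{-d}+\Lambda^2\kappa)\,k(r)V(r)^4,\tag{7.2}
$$
with $C$ independent of $\Lambda$ and $r$.

Put $f=G_U(\cdot,y)$ and
$$f_0(v)=\mathbb E_v\big[(f\mathbf 1_{B(y,r)^c})(X_{\tau_{B(x,r)}})\big].$$
By the Ikeda–Watanabe formula,
$$f(x)-f_0(x)\le\nu(r)\,T_{B(x,r)}(x)\,T_U(y)\le C_\Lambda\nu(r)V(r)^4.$$
If $v\in U$ and $|v-y|\ge r$, Lemma 3.1 on $U\cap B(v,r/2)$ gives $f(v)\le C_\Lambda k(r)V(r)^4$. Since $f_0\le f\mathbf 1_{B(y,r)^c}$, it follows that
$$\|f_0\|_1\le C_\Lambda r^dk(r)V(r)^4=C_\Lambda\theta(r)V(r)^2.$$
By (F5), $f_0(x)\le C_\Lambda\theta(r)k(r)V(r)^4$. Altogether, $G_U(x,y)\le C_\Lambda\kappa\,k(r)V(r)^4$.

Combining this with (7.1) and (7.2) gives $c\le C\Lambda^{-d}+C_\Lambda\kappa$. Fixing a large $\Lambda$ bounds $\kappa$ below, uniformly for small $r$. This proves (N) and completes the proof of Theorem 1. ∎

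## 8. Proof of Theorem 2

Write $y=(y',y_d)$, and put $f(y')=\int_0^{|y'|}\omega(t)\,dt$. By concavity, $\nabla f$ has modulus of continuity $O(\omega)$, and $f(y')\ge\frac12|y'|\omega(|y'|)$. Take a bounded domain $D$, of class $C^{1,1}$ away from the origin, such that for some $R>0$
$$D\cap B_R=\{y\in B_R:y_d>-f(y')\}.$$
We assume that $G_D\asymp g_D$, and deduce (Dini).

Integrate the formula in Lemma 2.1(ii) over $y$, with $\rho'=\operatorname{diam}D$, using $b(s)\le V(\delta(x))V(s)$. This gives
$$
T_D(x)\le CV(\delta(x))\int_0^{\operatorname{diam}D}V(s)\theta(s)\frac{ds}s\le CV(\delta(x)).\tag{8.1}
$$

Let $H=\{y_d>0\}$ and $\psi=\psi_1$. We test $G_D$ against the 1-equilibrium measure of $H^c$,
$$\mu(dy)=\int_{\mathbb R^d}\mathbb E_v[e^{-\tau_H};X_{\tau_H}\in dy]\,dv.$$
By translation invariance, $\mu=dy'\otimes\mu_1(dy_d)$ for a measure $\mu_1$ on $(-\infty,0]$. For $a>0$ and $t\in\mathbb R$, the strong Markov property gives
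$$\psi(t+a)-\psi(t)=\mathbb E_{te_d}\big[e^{-\tau_H}\psi(X_{\tau_H}\cdot e_d+a)\big].$$
Integrating over $t\in\mathbb R$, we obtain
$$
\int\psi(t+a)\,\mu_1(dt)=a.\tag{8.2}
$$

By symmetry of $X$, every point of $H^c$ is regular for $H^c$. Hunt's switching identity [BG, VI.1.16] therefore says that $\mathbb E_v[e^{-\tau_H}\mathcal U_1(X_{\tau_H}-x)]$ is symmetric in $v$ and $x$. Integrating over $v$ gives
$$\Phi(x):=\int\mathcal U_1(x-y)\,\mu(dy)=\mathbb E_xe^{-\tau_H}.$$
Thus $\Phi\le1$, and $\Phi=1$ on $H^c\supset B_R\setminus D$.

Hunt's formula gives $G_D^1\mu\le1$. For $x\in D\cap B_{R/2}$ it also gives, with (F2),
$$
G_D^1\mu(x)\le\Phi(x)-\mathbb E_x[e^{-\tau_D}\Phi(X_{\tau_D})]\le\mathbb E_x[1-e^{-\tau_D}]+\mathbb P_x(|X_{\tau_D}|\ge R)\le CT_D(x).
$$
Since $G_D=G_D^1+G_DG_D^1$, we conclude from (8.1) that $G_D\mu(x)\le CV(\delta(x))$ for such $x$.

Now insert $G_D\ge cg_D$ and the first bound of Lemma 2.1(ii). Divide by $V(\delta(x))$ and let $x\to0$ in $D$. Then $\rho\to|y|$, so Fatou's lemma gives
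$$
\int_DV(\delta(y))\,\theta(|y|)\,|y|^{-d}\,\mu(dy)<\infty.
$$
For small $|y'|$ and $-f(y')<y_d\le0$, we have $|y|\asymp|y'|$ and $\delta(y)\ge c(y_d+f(y'))$. By (2.5), $V(\delta(y))\ge c\psi(y_d+f(y'))$. Integrating in $y_d$ with (8.2), we get
$$\int_{|y'|<c}f(y')\,\theta(|y'|)\,|y'|^{-d}\,dy'<\infty.$$
In polar coordinates on $\mathbb R^{d-1}$, this implies (Dini). ∎

## 9. Condition (N), subordinate Brownian motions, and examples

**Lemma 9.1.** *Let $P(r)=r^2K(r)/h(r)^2$. Then (N) holds if and only if there are $C,\gamma>0$ with $P(r)/P(R)\le C(r/R)^\gamma$ for $r\le R\le1$.*

*Proof.* The function $P$ is locally absolutely continuous, and almost everywhere
$$\frac{rP'(r)}{P(r)}=|\mathbb S^{d-1}|\frac{\nu(r)}{k(r)}+4\theta(r).$$
So (N) implies the scaling bound. Conversely, the scaling bound gives $M>1$ with $P(Mr)\ge eP(r)$ for small $r$. Then $(\nu/k+\theta)(s)\gtrsim1/\log M$ for some $s\in[r,Mr]$. By the monotonicity properties in Section 2, $(\nu/k+\theta)(r)\ge M^{-d-2}(\nu/k+\theta)(s)$. ∎

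In particular, (N) holds in each of the two regimes considered in earlier work.

* If $h(r)/h(R)\ge c(R/r)^\alpha$ for $r\le R\le1$ and some $\alpha>0$, then Lemma 9.1 applies, because $r^2K(r)$ is nondecreasing. This includes every process with $\sigma>0$.
* If $\sigma=0$ and $\nu(r)/\nu(R)\le C(R/r)^{d+\alpha}$ for small $r\le R$ and some $\alpha<2$, then $k\asymp\nu$ near zero.

Under the hypotheses of [KM1], $\nu(r)\asymp r^{-d-2}\phi'(r^{-2})$ near zero [KM1, Proposition 2.6]. So (A-3) places us in the second regime. The hypothesis of Lemma 2.1(iii) follows from [KM1, Lemma 2.3], since (A-4) requires $\gamma>1/2$ when $d=1$. Thus Theorem 1 contains (1.1) in every dimension.

**Proof of Corollary 3.** Let $\sigma^2$ be the drift of $\phi$, and $m$ its Lévy density. For the underlying Brownian motion $W$, the quantity $r^{-2}\mathbb E[|W_t|^2;|W_t|<r]$ is $\approx t/r^2$ when $t\le r^2$. It is $\lesssim(r^2/t)^{d/2}$ when $t>r^2$. Integrate against $m(t)dt$. Since $d\ge3$ and $m$ is nonincreasing,
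$$
K(r)\approx r^{-2}\Big(\sigma^2+\int_0^{r^2}t\,m(t)\,dt\Big)\approx r^{-2}\phi'(r^{-2}).
$$
By (F4), $h(r)\approx\phi(r^{-2})$. So Lemma 2.1(iii) shows that $g_D$ is comparable to the right side of (1.1). Also $P(r)\approx(\phi'/\phi^2)(r^{-2})$, so (N) is equivalent to (1.2) by Lemma 9.1. Apply Theorem 1. ∎

**Example 1: a process outside both regimes.** Let $d\ge3$. Take $a:(0,\infty)\to(0,1]$ equal to 1 on $(0,1]$, with $\log a$ a $\frac12$-Lipschitz function of $\log t$. Then
$$\phi(\lambda)=\exp\int_0^\infty\Big(\frac1{1+t}-\frac1{\lambda+t}\Big)a(t)\,dt$$
is a complete Bernstein function [SSV, Theorem 6.10]. We have
$$\lambda\phi'(\lambda)/\phi(\lambda)=\int_0^\infty a(\lambda t)(1+t)^{-2}dt\asymp a(\lambda),$$
so (1.2) holds with $\gamma=1/2$. Choose $a=1$ on $[t_n,nt_n]$ for even $n$, and $a=1/n$ there for odd $n$, with $t_n$ increasing fast enough. Then $\phi$ has lower index 0 and upper index 1. Neither regime applies, but (1.1) holds.

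**Example 2: (A-3) cannot simply be dropped.** Let $d\ge3$, $s_n=2^{n^2}$ and $\phi(\lambda)=\sum_{n\ge1}\lambda/(\lambda+s_n)$. This is a complete Bernstein function with infinite Lévy measure. On $[\sqrt{s_ns_{n+1}},\,s_{n+1}]$ we have $\phi\asymp n$ and $\phi'\asymp1/s_{n+1}$. So (1.2) fails, and the lower bound in (1.1) is false even for a ball.

**Example 3: rough boundaries.** For the geometric stable process, $\phi(\lambda)=\log(1+\lambda^{\beta/2})$, we have $\theta(s)\asymp1/\log(1/s)$ near zero. Condition (Dini) becomes
$$\int_0^{1/2}\frac{\omega(s)}{s\log(1/s)}\,ds<\infty.$$
Consider the planar domain
$$D=\Big\{\varrho e^{it}:0\le\varrho<2+\sum_{j\ge1}j^{-1/2}2^{-j}\cos(2^jt)\Big\}.$$
The $n$-th partial sum has second derivative $O(2^nn^{-1/2})$, and the remainder is $O(2^{-n}n^{-1/2})$. So $D$ is $\omega$-flat with $\omega(s)=C(\log(1/s))^{-1/2}$ for small $s$, and (1.1) holds in $D$.

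The differentiated series is lacunary and its coefficients are not square summable. By a classical theorem of Zygmund, it is not the Fourier series of a measure. Hence $\partial D$ has infinite length.
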